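# Sharp limits on the valley number and the phase jump of dark solitons in $N$-component repulsive Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which combinations of valley number and phase jump a moving dark soliton can have in the $N$-component repulsive Manakov model. Valleys are called resolved when the density dip between them falls below about 30.5% of their own dips. We prove that a soliton has at most $N$ resolved valleys and a phase jump below $N\pi$, and that every combination within these limits occurs. In particular, the proposed range $[0,m\pi]$ for an $m$-valley soliton does not hold: a single valley can carry any phase jump below $N\pi$. The bound on the valley number follows from a comparison principle, which says that no valley is narrower than the elementary soliton of the same depth and velocity. We also bound the phase jump on both sides in terms of the density profile alone.

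## I. Introduction

Repulsive multicomponent Bose-Einstein condensates (BECs) support vector solitons in which a density dip in one component traps atoms of the others. Three-component examples have been observed and are well described by the Manakov model [1]. An ordinary dark soliton has one valley and a phase jump of at most $\pi$.

Qin, Zhao, Yang and Ling [2] constructed multivalley dark solitons by Darboux transformations, with two valleys in three components and three valleys in four. On evidence up to five components, they proposed that $N$ components support $N-1$ valleys and that an $m$-valley soliton has its phase jump in $[0,m\pi]$. The dispersion branches and linear stability of these solitons were studied in [3]. Bound dark-bright pairs [4] and soliton complexes on a background [5] were known in optics, and the attractive stationary problem has recently been classified for all $N$ [6]. These works count the bound states of a soliton. The number of valleys is a different quantity, because valleys can merge, as Lax found for the peaks of two KdV solitons [7]. To our knowledge, no optimal bound on it has been given for general $N$.

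In this work we find the exact joint range of the number of resolved valleys and the phase jump, for every $N$ (Theorem 1). The maximal number is $N$ rather than $N-1$, and the range of the phase jump does not depend on the number of valleys. Single valleys with a jump above $\pi$ were known in saturable media [8]; here they occur in the cubic model, with jumps up to $N\pi$. Theorem 2 shows which information about the phase the density does contain.

Section II presents the solutions and proves the bounds. Section III constructs solitons with prescribed valley number and phase jump, and Sec. IV discusses what remains open. Longer derivations are in the appendices.

## II. Multivalley dark solitons in $N$-component repulsive condensates

### A. Physical model and soliton solutions

The mean fields obey

$$
i\partial_tq_j+\tfrac12\partial_x^2q_j-\Big(\sum_{l=1}^N|q_l|^2\Big)q_j=0,\qquad j=1,\dots,N. \tag{1}
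$$

A *dark soliton* is a solution

$$
q_1=e^{-it}q(x-vt),\qquad q_j=e^{i(vx-\Omega_jt)}b_j(x-vt)\quad(j\ge2),
$$

with real $\Omega_j$ and nonconstant $q$, for which $1-|q|^2$, $q'$, $b_j$ and $b_j'$ decay exponentially. By reflection we take $v\ge0$. From now on $x$ is the comoving coordinate. We write $\rho=|q|^2$, $\phi=\arg q$ and $\Delta\phi=\phi(-\infty)-\phi(+\infty)$. A *valley* is a local minimum of $\rho$, and a *barrier* is a local maximum.

With $U=2(1-\sum_l|q_l|^2)$ and $E_j=2\Omega_j-v^2-2$, Eq. (1) becomes

$$
q''-2ivq'+Uq=0,\qquad b_j''+(U+E_j)b_j=0. \tag{2}
$$

Choose width parameters $0<w_1<\dots<w_n$ and real positions $x_j$. Let $\eta_j=\cosh w_j(x-x_j)$ for odd $j$ and $\eta_j=\sinh w_j(x-x_j)$ for even $j$. With $\tau=\mathrm{Wr}(\eta_1,\dots,\eta_n)>0$, the $n$-fold Darboux transformation [9] gives

$$
U=2(\ln\tau)'',\qquad p(x,z)=(-1)^ne^{zx}\,\frac{\mathrm{Wr}(\eta_1,\dots,\eta_n,e^{-zx})}{\tau}. \tag{3}
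$$

We call this an *$n$-level* well. The following facts are essentially known [5,10,11]; the root variables come from Marchenko's parametrization [12]. Appendix A derives them.

**Proposition 1.**

(a) We have $p(x,z)=\prod_j(z-r_j(x))$, with distinct real roots and $\sigma_j:=-r_j'>0$. The roots run from the values $w_l$ at $x=-\infty$ to the values $-w_l$ at $x=+\infty$. Moreover,

$$
U=2\sum_j\sigma_j,\qquad \prod_j\frac{z^2-w_j^2}{z^2-r_j^2}=1-\sum_j\frac{\sigma_j}{z^2-r_j^2}. \tag{4}
$$

(b) Every dark soliton of Eq. (1) has an $n$-level well with $1\le n\le N$. Up to a constant phase,

$$
q=\prod_{j=1}^n\frac{iv-r_j}{iv+w_j}. \tag{5}
$$

(c) If $v^2+w_n^2=1$, then (3) and (5) belong to a dark soliton with $n$ components.

Multiplying $v$ and all $w_j$ by $\lambda$, and dividing all $x_j$ by $\lambda$, only stretches the profile $q$. Hence *every* shape (5) with $n\le N$ is realized in $N$ components, and we may ignore the normalization in (c). The solitons of [2] have $n=N-1$ and $v^2+w_n^2<1$.

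The function $\psi_0=p(x,0)$ solves $\psi_0''+U\psi_0=0$. It has exactly $n$ zeros, which we call *nodes*. A static soliton has $\rho\propto\psi_0^2$. Since $U>0$, all its other critical points are nondegenerate barriers. It therefore has exactly $n\le N$ valleys, each with a jump of $\pi$.

From here on $v>0$. Put $\nu_j=\sigma_j/(v^2+r_j^2)$ and $\Lambda=\sum_j\nu_j$. Equations (4) and (5) give

$$
\rho=\frac1{1+\Lambda},\qquad \frac{q'}{q}=\sum_j\frac{\sigma_j}{iv-r_j},\qquad \rho'=-2\rho\sum_j\nu_jr_j,\qquad \phi'=-v\,\frac{1-\rho}{\rho}. \tag{6}
$$

Thus $0<\rho<1$. All critical points of $\rho$ lie between the outermost nodes, so by analyticity there are finitely many. Integrating $\phi'=-v\Lambda$ gives

$$
\Delta\phi=2\sum_{j=1}^n\arctan\frac{w_j}{v}\in(0,n\pi). \tag{7}
$$

We also need the amplitude equation contained in (2):

$$
\rho''=\frac{\rho'^2+4v^2}{2\rho}-2(U+v^2)\rho. \tag{8}
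$$

### B. Density profiles and the number of valleys

Let $\xi_0\approx1.1997$ be the positive root of $\xi\tanh\xi=1$, and put $\kappa=\operatorname{sech}^2\xi_0\approx0.305$. Valleys $a_1<\dots<a_m$ are *resolved* if there are points

$$
-\infty=y_0<a_1<y_1<\dots<a_m<y_m=+\infty
$$

such that, for every $i$,

$$
1-\rho(y_{i-1})<\kappa\,[1-\rho(a_i)],\qquad 1-\rho(y_i)<\kappa\,[1-\rho(a_i)]. \tag{9}
$$

The number of resolved valleys is the largest such $m$, and it is at least one. Condition (9) involves only ratios of dips, so it applies to arbitrarily shallow solitons.

**Theorem 1.** *A moving dark soliton of the $N$-component model with $m$ resolved valleys satisfies*

$$
1\le m\le N,\qquad 0<\Delta\phi<N\pi .
$$

*Conversely, every pair $(m,\Delta\phi)$ in this range is realized by a soliton with $m$ resolved valleys and no other valley.*

The bound on $\Delta\phi$ follows from (7). We prove the bound on $m$ here and the converse in Sec. III.

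The one-level soliton with velocity $v$ and minimum density $d$ is

$$
\rho_d=1-(1-d)\operatorname{sech}^2wx,\qquad U=2w^2\operatorname{sech}^2wx,\qquad w=v\sqrt{(1-d)/d}. \tag{10}
$$

It has the steepest flank that a valley with this density can have.

**Lemma 1.** *Let $a$ be a valley with $\rho(a)=d$, and suppose that $\rho\ge d$ on $[a,y]$. Then on this interval*

$$
\rho'\le 2v(1-\rho)\sqrt{(\rho-d)/d}. \tag{11}
$$

*The mirror statement holds to the left of $a$. The profile (10) gives equality.*

*Proof.* The Cauchy-Schwarz inequality, applied to $q'/q$ in (6), gives

$$
|q'|^2\le\rho\Lambda\sum_j\sigma_j=\tfrac12(1-\rho)U. \tag{12}
$$

Define $h=v(1-\rho)/|q'|$. This is the distance from the origin to the tangent line of the curve $x\mapsto q(x)$. From (6),

$$
|q'|^2=\frac{\rho'^2}{4\rho}+\frac{v^2(1-\rho)^2}{\rho},\qquad\text{so}\qquad \rho'^2=4v^2(1-\rho)^2\,\frac{\rho-h^2}{h^2}. \tag{13}
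$$

In particular, $h^2=\rho$ at critical points. Equation (2) gives $(|q'|^2)'=-U\rho'$, and therefore

$$
(\ln h^2)'=\rho'\left[\frac{U}{|q'|^2}-\frac{2}{1-\rho}\right].
$$

The bracket is nonnegative by (12), so $h$ is nondecreasing wherever $\rho$ increases.

If $\rho'(x)\le0$, then (11) is trivial. Otherwise let $c\in[a,x)$ be the last critical point before $x$. Then $h^2(x)\ge h^2(c)=\rho(c)\ge d$, and (13) gives (11). Equality for (10) is a direct computation. ∎

*Proof that $m\le N$.* Introduce the coordinate $\theta$ by $d\theta=v\,dx/\rho$. By (8), the substitution $\psi=\sqrt\rho\,\chi$ turns $\psi''+U\psi=0$ into

$$
\chi_{\theta\theta}+(1-\rho^2)\chi=0. \tag{14}
$$

Consider one cell $(y_{i-1},y_i)$. Let $d$ be the minimum of $\rho$ in it, and put $\theta=0$ at a point where it is attained. Condition (9) remains true with $d$ in place of $\rho(a_i)$.

For $\theta>0$, Lemma 1 reads $\rho_\theta\le B(\rho)$, where

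$$
B(u)=2u(1-u)\sqrt{(u-d)/d}.
$$

The left side is symmetric. Hence $\int_d^{\rho(\theta)}du/B(u)\le|\theta|$, with equality for the profile (10) written in its own coordinate $\theta$. It follows that

$$
\rho(\theta)\le\rho_d(\theta)\quad\text{throughout the cell}. \tag{15}
$$

The well (10) has the zero-energy solution $1-wx\tanh wx$. It vanishes at $wx=\pm\xi_0$, where $1-\rho_d=\kappa(1-d)$. Call these two points $\pm\theta_0$. By (9) and (15), the interval $[-\theta_0,\theta_0]$ lies strictly inside the cell, and $1-\rho^2\ge1-\rho_d^2$ on it.

Sturm's comparison theorem now forces every real solution of (14) to vanish somewhere in this interval. In particular, each of the $m$ disjoint cells contains a node of $\psi_0$. Thus $m\le n\le N$. ∎

### C. Phase properties

**Theorem 2.** *Let a moving $N$-component dark soliton have densities $d_1,\dots,d_\ell$ at all its valleys, resolved or not, and densities $M_1,\dots,M_{\ell-1}$ at the barriers between them. Put $M_0=M_\ell=1$ and $d=\min_id_i$. Then*

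$$
\sum_{i=1}^{\ell}\left(\arccos\sqrt{\frac{d_i}{M_{i-1}}}+\arccos\sqrt{\frac{d_i}{M_i}}\right)\le\Delta\phi\le N\pi\sqrt{\frac{1-d}{1+d}} . \tag{16}
$$

*Proof.* On either monotone flank of the $i$th valley, (6) and (11) give

$$
|\phi'|\ge\frac{\sqrt{d_i}\,|\rho'|}{2\rho\sqrt{\rho-d_i}}=\left|\frac{d}{dx}\arccos\sqrt{\frac{d_i}{\rho}}\right|.
$$

Since $\phi$ is monotone, summing over the flanks proves the lower bound.

For the upper bound we use a Prüfer angle, as in Calogero's estimates for bound states [13]. Let $\chi=\psi_0/\sqrt\rho$ and $k=\sqrt{1-d^2}$, and define $\vartheta$ continuously by $\tan\vartheta=-\chi_\theta/(k\chi)$. Since $1-\rho^2\le k^2$, Eq. (14) gives

$$
\vartheta_\theta=k\sin^2\vartheta+\frac{1-\rho^2}{k}\cos^2\vartheta\ge\frac{1-\rho^2}{k}\ge\frac{(1+d)(1-\rho)}{k}.
$$

The function $\chi$ has $n$ zeros, tends to nonzero constants, and has $\chi_\theta\to0$ at both ends. Hence $\vartheta$ increases by exactly $n\pi$. Also $\int(1-\rho)\,d\theta=\Delta\phi$ by (6). Integration gives $n\pi\ge(1+d)\Delta\phi/k$, which proves the claim. ∎

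The lower bound is sharp. It is an equality for $n=1$, and it is approached by any number of well-separated valleys. The upper bound tends to the optimal value $N\pi$ as $d\to0$. For every $d$ it is within a factor $\pi/2$ of the value $2N\arccos\sqrt d$, which is approached by $N$ separated valleys of nearly equal width.

Theorem 2 also limits valleys that fail condition (9). Fewer than $2N$ valleys can have both adjacent barriers at twice their own density or more. At most $N$ valleys can have both ratios $d_i/M_{i-1}$ and $d_i/M_i$ below $\sin^2[\pi/(2N+2)]$.

## III. Solitons with prescribed valley number and phase jump

Call a soliton *regular* if all critical points of $\rho$ are nondegenerate and all its valleys are resolved. We first exclude unwanted valleys close to the background.

**Lemma 2.** *There is a $\delta>0$, depending only on $w_1/v$, such that every critical point with $1-\rho<\delta$ is a nondegenerate barrier.*

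*Proof.* At a critical point, (4), (6) and (8) give

$$
\rho''=2\rho\Big(v^2\Lambda^2-2\sum_j\nu_jr_j^2\Big).
$$

Suppose that $\rho''\ge0$, and let $r_1$ be a root of smallest modulus. Then $r_1^2\le v^2\Lambda/2$.

By (4), the $w_j^2$ are the eigenvalues of the symmetric matrix with entries $r_j^2\delta_{jl}+\sqrt{\sigma_j\sigma_l}$. The smallest eigenvalue is at most any diagonal entry, so

$$
w_1^2\le r_1^2+\sigma_1\le r_1^2+\Lambda(v^2+r_1^2)\le\tfrac12v^2\Lambda(3+\Lambda).
$$

This bounds $\Lambda=1/\rho-1$ away from zero. ∎

### A. Starting families

For $m\ge2$, fix $m$ widths and a compact range of velocities, and put $x_j=jL$. Let $L\to\infty$. Far from $x_j$, the function $\eta_j$ in (3) may be replaced by its dominant exponential, with exponentially small relative error. Therefore $\rho$ converges in $C^2$ to a shifted profile (10) in a window around each $x_j$. Outside sufficiently wide windows, $1-\rho$ is uniformly as small as we wish.

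For large $L$, each window contains one critical point, a nondegenerate valley. By Lemma 2, each gap contains exactly one critical point, a nondegenerate barrier, and the tails contain none. The soliton is thus regular with $m$ valleys. By (7), the velocity range can be chosen so that $\Delta\phi$ covers $[\epsilon,m\pi-\epsilon]$, for any given $\epsilon>0$.

For $m=1$ we use two levels. The following statement is proved in Appendix B.

**Proposition 2.** *A two-level soliton has at most two valleys, resolved or not. The symmetric one, $x_1=x_2$, is regular with a single valley if*

$$
v^2(w_2^2-3w_1^2)>2w_1^4. \tag{17}
$$

For large $w_2/w_1$, condition (17) allows $v\ll w_1$. Varying $v$ then gives a single-valley family whose phase jumps cover $[\epsilon,2\pi-\epsilon]$.

For example, take the symmetric three-component solution of [2] with $w_1=v=0.2$ and $w_2=0.6$. It has a single valley, with density $0.2$, and

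$$
\Delta\phi=\frac\pi2+2\arctan3\approx1.30\pi .
$$

### B. Adding a phase jump without adding a valley

**Lemma 3.** *Let a regular $n$-level soliton have a valley at $x=0$. Solve $\eta''=(w^2-U)\eta$ with $\eta(0)=1$ and $\eta'(0)=0$, and put*

$$
W=\eta'/\eta,\qquad \tilde U=U+2W'.
$$

*For all sufficiently large $w$, the soliton with well $\tilde U$ and the same $v$ is regular, has $n+1$ levels, and has the same number of valleys. The threshold for $w$ is uniform over compact continuous families of regular solitons.*

The proof is in Appendix C. By (7), this step adds $2\arctan(w/v)$ to the phase jump, and that amount tends to $\pi$.

We can now prove the converse in Theorem 1. For $N=1$ the profiles (10) suffice. For $N\ge2$, put $n_0=\max(m,2)$. Section III A provides a compact family of regular $n_0$-level solitons with $m$ valleys, parametrized by $v$, whose phase jumps cover $[\epsilon,n_0\pi-\epsilon]$.

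Apply Lemma 3 to this family $j$ times, where $0\le j\le N-n_0$. Use the leftmost valley each time; it depends continuously on $v$. Take each new $w$ so large that $2\arctan(w/v)>\pi-\epsilon$ on the whole family. The resulting solitons are regular, have $m$ valleys, and have at most $N$ levels. By (7) and continuity in $v$, their phase jumps cover

$$
[\,j\pi+\epsilon,\ (n_0+j)\pi-(j+1)\epsilon\,].
$$

Since $\epsilon$ is arbitrary, every value in $(j\pi,(n_0+j)\pi)$ is attained. These intervals overlap because $n_0\ge2$, and their union is $(0,N\pi)$. Proposition 1(c) realizes each of these solitons in $N$ components. This completes the proof of Theorem 1. ∎

## IV. Conclusion and discussion

For moving dark solitons of the $N$-component repulsive Manakov model, the number of resolved valleys and the phase jump take exactly the values in $\{1,\dots,N\}\times(0,N\pi)$. The rule proposed in [2] is correct if one counts levels, and it is exact at rest. For moving solitons it fails if one counts valleys.

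The additional phase can be almost invisible in the dark density. Equation (C1) shows that one application of Lemma 3 changes $\rho$ by at most its value at the valley, up to an error that vanishes as $w\to\infty$. Start from a nearly black soliton (10) and apply the lemma $N-1$ times. The result has a density arbitrarily close to a $\tanh^2$ profile and a phase jump arbitrarily close to $N\pi$. Such extreme examples use widely separated widths, whereas the example after (17) needs only $w_2/w_1=3$.

One question is left open. For moving solitons with $n\ge3$, we have not excluded additional unresolved ripples of low contrast. We expect that the total number of local minima never exceeds $n$, but we have proved this only for $n\le2$ and for static solitons. Stability and collisions are not addressed here.

## Appendix A: Derivation of Proposition 1

**(a)** By Crum's theorem [9], $f(x,z)=e^{-zx}p(x,z)$ solves $f''+Uf=z^2f$. The polynomial $p$ is real and monic of degree $n$ in $z$, and it tends to $\prod_j(z\pm w_j)$ as $x\to\pm\infty$. These two limits have no common zero, so $f(\cdot,z)\not\equiv0$ for every $z$. Hence $f$ and $f'$ never vanish together, and each root of $p$ is a pole of $F=f'/f$ whose order is its multiplicity.

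Integrate

$$
[\operatorname{Im}(f'\bar f)]'=\operatorname{Im}(z^2)\,|f|^2
$$

from the end at which $f$ decays. This gives $\operatorname{Im}F<0$ whenever $\operatorname{Im}z>0$ and $\operatorname{Re}z\ne0$. A real rational function with this property has only real simple poles, with positive residues. Thus

$$
F=-z+\sum_j\frac{\sigma_j}{z-r_j},\qquad \sigma_j=-r_j'>0 .
$$

Expanding $F'+F^2=z^2-U$ at large $z$ gives $U=2\sum_j\sigma_j$. The Wronskian of $f(x,z)$ and $f(x,-z)$ equals

$$
2z\,p(x,z)\,p(x,-z)\Big[1-\sum_j\frac{\sigma_j}{z^2-r_j^2}\Big].
$$

It is independent of $x$. Evaluating it at $+\infty$ completes (4).

**(c)** Expand in partial fractions:

$$
G(x,E):=\prod_j\frac{E+r_j^2}{E+w_j^2}=1-\sum_j\frac{g_j(x)}{E+w_j^2}. \tag{A1}
$$

By (4), $1/G=1+\sum_j\sigma_j/(E+r_j^2)$. This implies $g_j\ge0$ and $\sum_jg_j=U/2$.

The Wronskian above vanishes at $z=w_j$. So $f(x,w_j)$ and $f(x,-w_j)$ are proportional, and they form a bound state. The residue $g_j$ is a nonzero constant times their product. Hence $g_j=\beta_j^2$ for a real bound state $\beta_j$ of energy $-w_j^2$.

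Take $q$ from (5), which solves the first equation of (2), and set

$$
b_{j+1}=\Big(\frac1{v^2+w_j^2}-1\Big)^{1/2}\beta_j,\qquad \Omega_{j+1}=\tfrac12(2+v^2-w_j^2).
$$

Since $\rho=G(x,v^2)$, the total density is $1-\sum_jg_j=1-U/2$, as required. If $v^2+w_n^2=1$, then $b_{n+1}=0$, and $n$ components suffice.

**(b)** Given a dark soliton, put $b_1=e^{-ivx}q$ and $E_1=v^2$. Then all $N$ functions $b_j$ solve the second equation of (2). Each $|b_j|^2$ therefore solves

$$
R'''+4(U+E)R'+2U'R=0 \tag{A2}
$$

with $E=E_j$. Since $U'=-2\sum_j(|b_j|^2)'$, the function

$$
R=\frac{E-v^2}{E-v^2+1}\Big(1+\sum_{j=1}^N\frac{|b_j|^2}{E-E_j}\Big)
$$

solves (A2) for every $E$ away from its poles. It tends to $1$ as $x\to\pm\infty$.

For $E>0$, let $f_E$ be the solution of $f''+(U+E)f=0$ that behaves as $e^{-i\sqrt E x}$ at $+\infty$. The real solutions of (A2) are spanned by $|f_E|^2$, $\operatorname{Re}f_E^2$ and $\operatorname{Im}f_E^2$. The limit at $+\infty$ forces $R=|f_E|^2$. The existence of the limit at $-\infty$ then forces the reflection coefficient to vanish.

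A real, exponentially decaying potential with zero reflection coefficient has the form (3) [11]. The case $n=0$ would give constant $q$ and is excluded. Formula (5) follows from (2) and the limit of $q$ at $+\infty$.

Finally, $R=G$ as rational functions of $E$. The poles of $R$ lie among the $N$ numbers $v^2-1,E_2,\dots,E_N$, whereas $G$ has $n$ poles for generic $x$. Thus $n\le N$. ∎

## Appendix B: Proof of Proposition 2

Put $s=v^2$ and

$$
P=(s+r_1^2)(s+r_2^2)=s^2+s\,e(x)+g(x).
$$

Then $P\propto\rho$, $g=\psi_0^2$, and $e=w_1^2+w_2^2-U/2$ by (4). Equation (A2) becomes

$$
P'''+4(U+s)P'=4e'P. \tag{B1}
$$

Let $Z(s)$ count the real zeros of $P'$ with multiplicity. They stay between the two nodes. At $s=0$ they are all simple, and $Z(0)=3$.

Write $P'=e'(x)\,[s-S(x)]$ with $S=-g'/e'$. Let $c$ be a multiple zero at $s=s_0>0$. There are two cases.

- If $e'(c)\ne0$, then (B1) gives $P'''(c)=4e'P$. Hence $S=s_0-2P(c)(x-c)^2+\dots$.
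- If $e'(c)=0$, then $g'(c)=0$. Hence $g''(c)\ne0$ and $e''(c)=-g''(c)/s_0\ne0$, so $S$ is smooth at $c$. Equation (B1) gives $P'''(c)=0$ and $P''''(c)=4e''P$. Hence $S=s_0-\frac23P(c)(x-c)^2+\dots$.

In both cases $S$ has a nondegenerate maximum. Two zeros disappear as $s$ increases through $s_0$, and none is created. Thus $Z$ is nonincreasing and $Z\le3$, which allows at most two valleys.

For $x_1=x_2=0$ the profile is even, and (3) gives $p(0,z)=z^2-w_1^2$. Therefore

$$
\rho(0)=\frac{s+w_1^2}{s+w_2^2},\qquad U(0)=2(w_2^2-w_1^2).
$$

By (8), $\rho''(0)$ has the sign of

$$
s(s+w_2^2)^2-(s+2w_2^2-2w_1^2)(s+w_1^2)^2=(w_2^2-w_1^2)\big[s(w_2^2-3w_1^2)-2w_1^4\big].
$$

Under (17), $\rho'$ is positive both for small $x>0$ and for large $x$. Any further critical point would then give $Z\ge5$ by symmetry, which is impossible. ∎

## Appendix C: Proof of Lemma 3

For $w^2>\max U$, the solution $\eta$ is positive and grows at both ends. The Darboux transformation therefore adds the level $w$ and preserves the form (3) [9,11].

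Put $s=v^2$ and $f=e^{-ivx}q$. The transformed solution is $f'-Wf$, so

$$
(s+w^2)\tilde\rho=|f'|^2-W\rho'+W^2\rho. \tag{C1}
$$

Differentiate, using $(|f'|^2)'=-(U+s)\rho'$ and $W'=w^2-U-W^2$. With $T=W/w$, the result is

$$
\Big(1+\frac s{w^2}\Big)\tilde\rho'=\Big(2T^2-1-\frac s{w^2}\Big)\rho'+2wT(1-T^2)\rho-\frac Tw(\rho''+2U\rho). \tag{C2}
$$

We treat $x>0$; the other side is analogous. With $\bar w=(w^2-\max U)^{1/2}$, comparison for the Riccati equation gives

$$
(\bar w/w)\tanh\bar wx\le T\le\tanh wx .
$$

Choose $x_0,c,C>0$ such that $cx\le\rho'\le Cx$ on $(0,x_0]$ and $|\rho''+2U\rho|\le C$ everywhere. Fix $K>\max(2,2C/c)$, and let $w$ be large.

1. **For $0<x\le K/w$.** The ratio $T/(wx)$ lies between positive constants, and $1-T^2\ge\operatorname{sech}^2K$. The middle term of (C2) is at least a positive constant times $w^2x$, while the other terms are $O(x)$. Thus $\tilde\rho'>0$ here, and $x=0$ is a nondegenerate valley.

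2. **For $K/w\le x\le x_0$.** The coefficient of $\rho'$ exceeds $1/2$, and the middle term is positive. The right side of (C2) is therefore at least $(cK/2-C)/w>0$.

3. **For $x\ge x_0$.** We have $W''+2WW'=-U'$ and $|W'|\le w^2$, and $W\ge w/2$ on $[x_0/2,\infty)$. Integration gives
$$
|W'|\le w^2e^{-wx_0/2}+\frac{\max|U'|}{w}.
$$
Hence $\tilde U\to U$ and $W^2/w^2\to1$ uniformly. Equation (C1) and its derivative give $\tilde\rho\to\rho$ and $\tilde\rho'\to\rho'$, and then (8) gives $\tilde\rho''\to\rho''$. On each compact interval the nondegenerate critical points persist with their types, and no others appear.

4. **In the tail.** Choose $L$ beyond the last critical point of $\rho$, with $1-\rho<\delta/2$ on $[L,\infty)$ and $\delta$ from Lemma 2. The ratio $w_1/v$ is unchanged, so any critical point of $\tilde\rho$ beyond $L$ is a nondegenerate barrier. Since $\tilde\rho<1$ and $\tilde\rho\to1$, such a barrier would be followed by a valley, which is impossible.

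Finally, $\tilde\rho(0)\to0$ and $\tilde\rho(x)\to\rho(x)$ for $x\ne0$. The strict inequalities (9) therefore persist. All constants can be chosen uniformly over a compact continuous family of regular solitons. ∎
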